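# Depletion of a kicked condensate across the quasi-insulator-metal transition: no exponential instability without localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive rigorous bounds on the number of Bogoliubov excitations of a Bose-Einstein condensate in the quasiperiodic kicked rotor on a ring. For every interaction strength $g$ and every sequence of kick amplitudes, their growth rate is controlled by the highest peak of the condensate momentum distribution. A condensate that spreads completely, whether diffusively or subdiffusively, is therefore never exponentially unstable. At weak coupling the depletion distinguishes the two sides of the Anderson transition. With $gt$ fixed, it vanishes if the noninteracting rotor spreads, while the mode populations follow an explicit law in $(gt)^2$ if that rotor is localized and nonresonant. For kicks with random signs we prove the spreading itself, and hence the absence of exponential instability, at arbitrary $g$.

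## I. Introduction

Cold atoms in a pulsed standing wave give direct access to the physics of disordered systems. Periodic kicks produce dynamical localization, the momentum-space counterpart of Anderson localization [1]. Modulating them with two more frequencies gives the quasiperiodic kicked rotor (QPKR), which has a metal-insulator transition [2,3]. Simulations of the Gross-Pitaevskii equation (GPE) indicate that interactions turn the insulator into a subdiffusive "quasi-insulator" [4–6]. Interaction-induced delocalization and transitions in kicked gases have since been observed [7,8].

The GPE is meaningful only while few atoms have left the condensate. Their number is given by Bogoliubov theory [9], and under kicks it can grow exponentially [10]. Vermersch, Delande and Garreau [11] simulated the first Bogoliubov mode of the QPKR. They found stability over experimental times at weak coupling, where the excitations also undergo the transition. At stronger coupling they found exponential growth in the quasi-insulator, but none over 500 kicks in the metal. They never saw stability and subdiffusion together, and they left the strongly interacting case open. In related nonlinear models, simulations show that chaos weakens as the wave function spreads [12,13].

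The closest rigorous result we know is due to Nam, Rademacher and Soffer [14]. They bound the depletion for a smooth interaction in three-dimensional space, where the density decays because the cloud expands. That mechanism is absent on a ring, where the mean density is constant. Their estimate also needs a square-integrable potential, which excludes contact interactions.

In the present work we show that spreading in *momentum* can take the place of spatial dilution. We bound the total depletion of the QPKR at all times and all interaction strengths. We then relate its weak-coupling limit to the noninteracting transition, and finally treat a randomly kicked metal for which no assumption on the dynamics is needed. As in Ref. [11], we work within Bogoliubov theory.

## II. Dynamics of the condensate and of its excitations

We use the model of Ref. [11], writing $\hbar$ for the effective Planck constant. On a ring of length $2\pi$,

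$$
i\hbar\,\partial_t\phi=\Big[\frac{p^2}{2}+KF(t)\cos x\sum_{n\ge0}\delta(t-n)+g|\phi|^2\Big]\phi ,\tag{1}
$$

with $p=-i\hbar\partial_x$, $g\ge0$ and $\|\phi\|=1$. For the QPKR,

$$F(t)=1+\varepsilon\cos(\omega_2t+\varphi_2)\cos(\omega_3t+\varphi_3),$$

where $\omega_2,\omega_3,2\pi$ are rationally independent. The condensate is uniform before the first kick, so $\phi$ is smooth in $x$ at all times. An integer time $n$ refers to the instant just after kick $n$. We set

$$
\gamma=\frac{g}{2\pi\hbar},\qquad \phi=\frac1{\sqrt{2\pi}}\sum_l a_le^{ilx}.
$$

The number-conserving Bogoliubov modes are obtained as follows [9]. One solves the linearized GPE for a perturbation $\delta\phi$ initially orthogonal to $\phi$, and projects it with $Q=1-|\phi\rangle\langle\phi|$:

$$
Q(t)\,\delta\phi(t)=\sum_{k\ne0}\big[\beta_ku_k(t)+\bar\beta_k\bar v_k(t)\big].\tag{2}
$$

The $\beta_k$ are arbitrary constant amplitudes. At zero temperature the modes before the first kick are

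$$
(u_k,v_k)=(\cosh r_k,-\sinh r_k)\frac{e^{ikx}}{\sqrt{2\pi}},\qquad e^{4r_k}=1+\frac{4\gamma}{\hbar k^2}.\tag{3}
$$

Mode $k$ holds $N_k=\|v_k\|^2$ noncondensed atoms. The total depletion and its growth rate are

$$
\delta N=\sum_kN_k,\qquad \lambda=\limsup_{t\to\infty}\frac{\ln[1+\delta N(t)]}{2t}.
$$

We measure the localization of the condensate by its largest momentum population and its inverse participation ratio,

$$
\eta_n=\max_l|a_l(n)|^2,\qquad I_n=\sum_l|a_l(n)|^4\le\eta_n .
$$

We say that the condensate *spreads* if the time average of $\eta_n$ tends to zero. Below, $C$ denotes a constant whose value may change from line to line.

## III. Stability of the condensate at arbitrary interaction strength

Our main result, proved in Appendix A, is the following.

**Theorem 1.** *Fix $\hbar>0$, $\gamma_0>0$ and $1/2<\sigma<1$. There is a constant $C$, depending only on these three numbers, such that for all $0\le\gamma\le\gamma_0$, all kick amplitudes $KF(n)$ and all integers $t\ge0$,*

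$$
\sqrt{\delta N(t)}\le C\gamma\Big(1+\sum_{n<t}\sqrt{I_n}\Big)\exp\Big(C\gamma\sum_{n<t}\eta_n^{\sigma}\Big).\tag{4}
$$

The value $\gamma_0$ is arbitrary, so this is not a weak-coupling expansion. Since $\eta_n\le1$, Eq. (4) shows that depleting $N\gg1$ atoms takes at least a constant times $(\ln N)/\gamma$ kicks, however strong the kicks are. More importantly, Jensen's inequality gives

$$
\lambda\le C\gamma\,\bar\eta^{\,\sigma},\qquad \bar\eta=\limsup_{t\to\infty}\frac1t\sum_{n<t}\eta_n .\tag{5}
$$

*A condensate that spreads has $\lambda=0$, at every interaction strength.* An exponential instability requires that a finite fraction of the condensate keep returning to a single momentum state, which may change with time. This is consistent with the contrast between the two phases seen in Ref. [11].

If $\eta_n=O(n^{-r})$ with $0<r\le1$, then $\ln(1+\delta N)=O(t^{1-r'})$ for every $r'<r$. For a distribution without a residual peak one expects $\eta\sim\langle p^2\rangle^{-1/2}$, up to logarithms. This would give $r=1/2$ in the metal, $r=1/3$ at the critical point, and $r\approx0.2$ to $0.4$ for the subdiffusion reported in Refs. [5,6]. Subdiffusive spreading may thus be accompanied by a large depletion, but not by a positive asymptotic growth rate. The input of Eq. (4) is the GPE solution alone.

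To see the mechanism, consider one interval between kicks, with $t\in[0,1]$ measured from its start. Write $a_k=e^{-i\hbar k^2t/2-2i\gamma t}c_k$. Equation (1) becomes $i\dot c=\gamma\mathcal N(c,c,c)$, where

$$
\mathcal N(f,h,y)_k=-f_kh_k\bar y_k+\sum_{qq'\ne0}e^{i\hbar qq't}f_{k-q}h_{k-q'}\bar y_{k-q-q'} .\tag{6}
$$

The constant mean density has disappeared into the phase $2\gamma t$. The first term is local in momentum, as in the approximation of Ref. [4], and is small for a flat distribution. The other terms oscillate at frequency $\hbar qq'$, which makes them nearly local after integration in time. We control them nonperturbatively with the space-time norms of Bourgain [15], in the spirit of Grünrock and Herr [16].

## IV. The quasi-insulator-metal transition at weak coupling

For small $\gamma$, the depletion is determined by the *noninteracting* rotor. Let $U(n)$ be its propagator from time $0$ to time $n$, and $\eta^0_n$ its largest momentum population for the same initial state. Let $\theta_n=(\varphi_2+n\omega_2,\varphi_3+n\omega_3)$.

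We call this rotor *localized* if there are an orthonormal basis $\chi_j(\theta)$, continuous in $\theta$ on the two-torus, and real quasienergies $E_j$ such that

$$
U(n)\chi_j(\theta_0)=e^{-iE_jn}\chi_j(\theta_n).
$$

We call it *nonresonant* if $E_{j_1}+E_{j_2}-E_{j_3}-E_{j_4}$ belongs to $2\pi\mathbb Z+\omega_2\mathbb Z+\omega_3\mathbb Z$ only when $\{j_1,j_2\}=\{j_3,j_4\}$. In that case let $P_j$ be the population of $\chi_j(\theta_0)$ at time $0$, and define

$$
G_{jj'}=2\pi\Big\langle\int_0^1\!dt\int\!dx\,|\chi_j|^2|\chi_{j'}|^2\Big\rangle_\theta,\qquad M_{jj'}=(2-\delta_{jj'})G_{jj'}-2 .
$$

Inside the integral the $\chi_j$ evolve freely for a time $t$. We also set $\Omega_j=\sum_{j'}M_{jj'}P_{j'}$ and

$$\tilde M_{jj'}=M_{jj'}-\Omega_j-\Omega_{j'}+\sum_mP_m\Omega_m.$$

**Theorem 2.** *Fix the kicks, $\hbar$ and $\tau>0$. Let $\gamma\to0$ with $t=\lfloor\tau/\gamma\rfloor$.*

*(i) If the noninteracting rotor spreads, then $\delta N(t)\to0$. Up to a common phase, $\phi(t)$ and every $u_k(t)$ approach their noninteracting evolutions in norm. If $\eta_n^0=O(n^{-r})$ with $0<r\le1$, the same holds for all $t\le\gamma^{-\alpha}$, for any $\alpha<2/(2-r)$.*

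*(ii) If the noninteracting rotor is localized and nonresonant, then $N_k(t)\to\mathcal C_k\tau^2$ for every $k$, with*

$$
\sum_k\mathcal C_k=\sum_{j,j'}P_jP_{j'}\tilde M_{jj'}^{\,2}.\tag{7}
$$

*Hence $\liminf\delta N(t)\ge\tau^2\sum_k\mathcal C_k$. This is positive as soon as two populated states satisfy $G_{jj}+G_{j'j'}\ne4G_{jj'}$.*

The proof, with a formula for $\mathcal C_k$, is in Appendix B. Under these hypotheses, the limiting depletion at fixed $gt$ is an order parameter: it vanishes where the noninteracting rotor spreads and is positive where it is localized. With the expected values $r\simeq1/2$ and $r\simeq1/3$, less than one atom is lost up to times of almost $\gamma^{-4/3}$ in the metal and $\gamma^{-6/5}$ at the critical point. In the insulator, depletion already begins at $t\sim1/\gamma$.

The quadratic law arises from phase diffusion [17] between Floquet states, whose frequencies $\Omega_j$ depend on their fluctuating populations. When $\mathcal C_1>0$, the roughly linear growth of $N_1$ seen at finite $g$ in Ref. [11] is therefore not the limiting weak-coupling law.

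## V. A metal at strong coupling

Theorem 1 takes the spreading of the condensate as an input. To our knowledge, spreading in the metallic phase of the QPKR is unproved even at $g=0$. We can prove it, at every $g$, when the kicks carry random signs. This amounts to displacing the standing wave at random by half a period. Noise has long been known to destroy localization in the linear rotor [18]. The difficulty here is to exclude self-trapping by a strong nonlinearity.

**Theorem 3.** *Replace $F(n)$ by $\varsigma_nF(n)$, where the $\varsigma_n=\pm1$ are independent and equiprobable. Assume that $|F(n)|$ is bounded above and away from zero, as in the QPKR with $0\le\varepsilon<1$. For every $K>0$, $\hbar>0$ and $g\ge0$ there is a constant $C$ such that*

$$
\frac1t\sum_{n<t}\mathbb E\,\eta_n\le Ct^{-1/16}\qquad(t\ge1).\tag{8}
$$

*With probability one, $\ln[1+\delta N(t)]=O(t^{\alpha})$ for every $\alpha>15/16$. In particular $\lambda=0$.*

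The proof, in Appendix C, uses the integrability of the GPE between kicks [19]. Integrability provides a nonlinear version of the spatial correlation function that only the kicks can change. Invariants of this type have been used to bound norms of solutions without kicks [20]. Here we use their decay under random kicks to force the momentum distribution to flatten.

## VI. Conclusion

The growth rate of the depletion of a kicked condensate is bounded by its degree of localization in momentum, at all times and all interaction strengths. Complete spreading excludes exponential instability, and with randomly signed kicks this conclusion is unconditional. At weak coupling the depletion itself separates the metal from the nonresonant insulator, which suggests a way to detect the transition by counting noncondensed atoms.

Several questions remain. Our constants are not optimized and give no numerical stability threshold, and we do not expect the exponent $1/16$ to be sharp. The hypotheses of Theorem 2 are not proved here for the deterministic QPKR, and we do not derive the critical exponent. Whether the deterministic quasi-insulator eventually spreads completely also remains open.

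## Appendix A: Proof of Theorem 1

### 1. Norms

Set $b=(1+\sigma)/2\in(3/4,1)$, $b'=(1-b)/2$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. For a function of time, let

$$\|f\|_s^2=\int\langle\xi\rangle^{2s}|\hat f(\xi)|^2d\xi.$$

For a sequence of such functions, write $[f]_l=\|f_l\|_b$ and $\|f\|_X=\|[f]\|_{\ell^2}$. We use two standard facts. The first is $\|fh\|_b\le C\|f\|_b\|h\|_b$. The second is Lemma 2.1 of Ref. [21]: if $\psi$ is a smooth cutoff equal to $1$ on $[-1,1]$ and $T\le1$, then

$$
\Big\|\psi(t/T)\int_0^tf\Big\|_b\le CT^{b'}\|f\|_{-b'} .\tag{A1}
$$

We first show that, for each $k$,

$$
\|\mathcal N(f,h,y)_k\|_{-b'}^2\le C\sum_{l_1+l_2-l_3=k}[f]_{l_1}^2[h]_{l_2}^2[y]_{l_3}^2 .\tag{A2}
$$

Group Eq. (6) as $\sum_me^{i\hbar mt}Z_m$ according to $m=qq'$, with $Z_0$ the first term. By the divisor bound, $Z_m$ contains $d_m\le C\langle m\rangle^{2b'}$ terms. The product rule and the Cauchy-Schwarz inequality show that $\sum_m\|Z_m\|_b^2/d_m$ is bounded by the right side of Eq. (A2). Moreover,

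$$
\Big|\sum_m\hat Z_m(\xi-\hbar m)\Big|^2\le\sum_m\frac{d_m}{\langle\xi-\hbar m\rangle^{2b}}\;\sum_m\frac{\langle\xi-\hbar m\rangle^{2b}}{d_m}|\hat Z_m(\xi-\hbar m)|^2 .
$$

The first factor is at most $C\langle\xi\rangle^{2b'}$, because $\langle m\rangle\le C\langle\xi\rangle\langle\xi-\hbar m\rangle$ and $2b-2b'>1$. Dividing by $\langle\xi\rangle^{2b'}$ and integrating proves Eq. (A2).

### 2. Solutions over one period

Perturbations with $\operatorname{Re}\langle c,y\rangle=0$, a condition preserved in time, obey

$$
i\dot y=2\gamma\mathcal N(c,y,c)+\gamma\mathcal N(c,c,y).\tag{A3}
$$

Let $R$ be the real-linear map $y(0)\mapsto y(1)$ that this equation defines on all of $\ell^2$. The operator $y\mapsto\mathcal N(c,y,c)$ is Hermitian. Therefore the equation $i\dot e=2\gamma\mathcal N(c,e,c)$ defines a unitary map $W:e(0)\mapsto e(1)$.

Choose $T$ so that $\gamma_0T^{b'}$ is small. By Eqs. (A1) and (A2), the map

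$$
c\mapsto\psi(t)c(0)-i\gamma\,\psi(t/T)\int_0^t\mathcal N(c,c,c)
$$

is a contraction on a ball of fixed radius in $X$. Its fixed point is the solution on $[-T,T]$, by local uniqueness in $X$. For $A=[c]$ and $2\le r\le\infty$, Eq. (A2) and Young's inequality give

$$
\|A\|_{\ell^r}\le C\|c(0)\|_{\ell^r}+C\gamma T^{b'}\|A\|_{\ell^2}^2\|A\|_{\ell^r}.
$$

The last term can be absorbed into the left side. The same contraction solves the two linear equations.

We repeat this on finitely many overlapping intervals, using $|c_l(t)|\le CA_l$ to control the new data, and join the solutions with a partition of unity. This extends $c,y,e$ from $[0,1]$ to elements of $X$ with

$$
\|A\|_{\ell^2}\le C,\qquad\|A\|_{\ell^4}^4\le CI,\qquad\|A\|_{\ell^\infty}^2\le C\eta,\tag{A4}
$$

where $I$ and $\eta$ refer to the start of the period. The extensions of $y$ and $e$ are bounded real-linear functions of their initial data.

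### 3. Pair creation over one period

The Fourier transform of the indicator of $[0,1]$ is $O(\langle\xi\rangle^{-1})$. By the Cauchy-Schwarz inequality,

$$
\Big|\int_0^1e^{i\Omega t}f\,dt\Big|\le C\|f\|_b\Big(\int\frac{d\xi}{\langle\xi\rangle^{2b}\langle\xi+\Omega\rangle^{2}}\Big)^{1/2}\le C\langle\Omega\rangle^{-b}\|f\|_b .\tag{A5}
$$

With $w_q=\langle q\rangle^{-b}$, it follows that

$$
\Big|\int_0^1\langle e,\mathcal N(f,h,y)\rangle dt\Big|\le C\sum_{k,q,q'}w_qw_{q'}[e]_k[f]_{k-q}[h]_{k-q'}[y]_{k-q-q'} .\tag{A6}
$$

Let $\rho=\sup_k\sum_qw_qA_{k-q}$. Splitting this sum at $|q|=1/\eta$ and using Eq. (A4),

$$
\rho\le C\big(\eta^{1/2}\eta^{b-1}+\eta^{b-1/2}\big)\le C\eta^{\sigma/2}.
$$

Suppose that two of $f,h,y$ equal $c$. Then the sum in Eq. (A6) is a bilinear form in the two remaining sequences, and its row and column sums are at most $\rho^2$. By Schur's test its norm is at most $\rho^2\le C\eta^\sigma$. Testing the equations for $c$ and $e$ against constant vectors gives

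$$
\|c(1)-c(0)\|+\|W-1\|\le C\gamma\eta^\sigma .\tag{A7}
$$

Now write $R=W(1+\mathcal E)$. Differentiating $\langle e,y\rangle$ yields

$$
\langle e(0),\mathcal Ey(0)\rangle=-i\gamma\int_0^1\langle e,\mathcal N(c,c,y)\rangle dt ,\tag{A8}
$$

so $\|\mathcal E\|\le C\gamma\eta^\sigma$.

We also need the Hilbert-Schmidt (HS) norm of $\mathcal E$, with $\ell^2$ regarded as a real Hilbert space. The integral in Eq. (A8) has the form $\sum_{k,j}\int\Pi_{kj}\bar e_k\bar y_j\,dt$, with $\Pi_{kj}$ supported in $[0,1]$. As a form on $X\times X$, its squared HS norm is at most

$$
C\sum_{k,j}\iint\frac{|\hat\Pi_{kj}(\xi+\xi')|^2}{\langle\xi\rangle^{2b}\langle\xi'\rangle^{2b}}\,d\xi\,d\xi'\le C\sum_{k,j}\|\Pi_{kj}\|_{-b}^2 .
$$

By duality and Eq. (A5),

$$
\|\Pi_{kj}\|_{-b}\le C\sum_{q+q'=k-j}w_qw_{q'}A_{k-q}A_{k-q'} .
$$

At fixed $d=k-j$, the $\ell^2$ norm in $k$ of the right side is at most $C(w*w)_d\|A\|_{\ell^4}^2$. Also $\|w*w\|_{\ell^2}\le\|w\|_{\ell^{4/3}}^2<\infty$, because $b>3/4$. Composition with the bounded maps $e(0)\mapsto e$ and $y(0)\mapsto y$ changes the HS bound only by a constant. We have thus shown

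$$
\|\mathcal E\|\le C\gamma\eta^\sigma,\qquad\|\mathcal E\|_{\rm HS}\le C\gamma\sqrt I .\tag{A9}
$$

### 4. Many periods

Let $S(t)$ be the real-linear map from the amplitudes $(\beta_k)$ to the function (2), and let $J$ be multiplication by $i$. Equation (2) gives

$$\|[S(t),J]\|_{\rm HS}=\sqrt{8\,\delta N(t)}.$$

By Eq. (3), $\|S(0)\|\le C$ and $\delta N(0)\le C\gamma^2$.

The function $i\phi$ solves the linearized GPE, so we may apply $Q$ after every period without changing the final result. Thus

$$
S(t)=S_{t-1}\cdots S_0\,S(0),\qquad S_n=Q(n+1)\,U_nW_n(1+\mathcal E_n).
$$

Here the unitary $U_n$ contains the free phases, the factor $e^{-2i\gamma}$ and kick $n+1$. Every factor of $S_n$ except the last is a contraction that commutes with $J$. Hence

$$\|S_n\|\le1+\|\mathcal E_n\|,\qquad \|[S_n,J]\|_{\rm HS}\le2\|\mathcal E_n\|_{\rm HS}.$$

Expanding the commutator of the product gives

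$$
\|[S(t),J]\|_{\rm HS}\le C\Big(\gamma+\sum_{n<t}\|\mathcal E_n\|_{\rm HS}\Big)\prod_{n<t}\big(1+\|\mathcal E_n\|\big).
$$

With Eq. (A9), this is Eq. (4). ∎

## Appendix B: Proof of Theorem 2

### 1. Spreading rotor

Let $d_n=\|a(n)-e^{-2i\gamma n}U(n)a(0)\|$. Since $\sqrt{\eta_n}\le\sqrt{\eta_n^0}+d_n$, Eq. (A7) gives

$$
d_{n+1}\le d_n+C\gamma\big[(\eta_n^0)^\sigma+d_n^{2\sigma}\big],\qquad d_0=0 .\tag{B1}
$$

We have $d_n^{2\sigma}\le2d_n$ because $d_n\le2$. For $t\le\tau/\gamma$, Gronwall's inequality bounds $\max_{n\le t}d_n$ by $Ce^{C\tau}\gamma\sum_{n<t}(\eta_n^0)^\sigma$, which tends to zero by hypothesis. Therefore

$$
\gamma\sum_{n<t}\sqrt{\eta_n}\to0 .\tag{B2}
$$

If $\eta_n^0=O(n^{-r})$, the first source term in Eq. (B1) sums to at most $\Lambda=C\gamma t^{1-\sigma r}$. Induction gives $d_n\le2\Lambda$ for $n\le t$, provided $\gamma t\Lambda^{2\sigma-1}$ is small. For $t\le\gamma^{-\alpha}$ with $\alpha(2-r)<2$, this condition holds as $\gamma\to0$ if $\sigma$ is close enough to $1$. For such $\sigma$,

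$$
\gamma\sum_{n<t}\sqrt{\eta_n}\le C\big(\gamma t^{1-r/2}+\gamma^2t^{2-\sigma r}\big)\to0,
$$

so Eq. (B2) holds again, and $\Lambda\to0$.

Both $\sqrt{I_n}$ and $\eta_n^\sigma$ are at most $\sqrt{\eta_n}$. Equations (4) and (B2) therefore give $\delta N\to0$.

Finally, on vectors orthogonal to $a(n)$, Eqs. (A7) and (A9) show that $S_n$ differs from $U_n$ by at most $C\gamma\eta_n^\sigma$. The sum of these errors vanishes by Eq. (B2), which proves the statement about $u_k$.

### 2. Localized rotor

We use Krylov-Bogoliubov averaging. For constant vectors set $\mathcal T=\int_0^1\mathcal N\,dt$, a bounded map by Eq. (A6). For small $\gamma$ we can take $T=1$ in Appendix A. Then $c$ and $y$ differ from their cut-off initial values by $O(\gamma)$ in $X$. Hence $z(n)=e^{2i\gamma n}U(n)^{-1}a(n)$ satisfies

$$
z(n+1)=z(n)-i\gamma\,\mathcal T_n\big(z(n),z(n),z(n)\big)+O(\gamma^2),
$$

where

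$$\mathcal T_n(f,h,y)=U(n)^{-1}\mathcal T\big(U(n)f,U(n)h,U(n)y\big).$$

The perturbation, transformed in the same way, satisfies the linearized recursion with an $O(\gamma^2)$ error. Both remain bounded for $\gamma n\le\tau$.

Evaluate $\mathcal T_n$ on the basis vectors $j_1,j_2,j_3$. Its component $j_4$ equals $e^{i(E_{j_3}+E_{j_4}-E_{j_1}-E_{j_2})n}$ times a continuous function of $\theta_n$. By Weyl's equidistribution theorem and nonresonance, its time average vanishes unless $\{j_1,j_2\}=\{j_3,j_4\}$. In that case it is the average over $\theta$. The tails in $j_4$ are uniformly small by Dini's theorem, so the averages converge in norm. Uniform boundedness extends this convergence to all vectors.

The expression $\mathcal N(f,h,y)$ is the full cubic term minus $f\langle y,h\rangle+h\langle y,f\rangle$. Thus the $\theta$ average of $\langle\chi_j,\mathcal T(\chi_j,\chi_{j'},\chi_{j'})\rangle$ is $G_{jj'}-1-\delta_{jj'}$, and the averaged equation is

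$$
i\frac{dz_j}{d\tau}=\sum_{j'}M_{jj'}|z_{j'}|^2z_j .\tag{B3}
$$

To justify the averaging, approximate the solution of Eq. (B3) and of its linearization by a step function of $\tau$. On each step the time averages converge as $\gamma\to0$. The averaged solution therefore satisfies the summed recursion with an $o(1)$ error. Since the $\mathcal T_n$ are uniformly Lipschitz on balls, Gronwall's inequality gives convergence in norm.

Write $z_j,y_j$ for the initial components. Equation (B3) gives $z_j(\tau)=e^{-i\Omega_j\tau}z_j$, and its linearization gives

$$
y_j(\tau)=e^{-i\Omega_j\tau}\Big[y_j-i\tau z_j\sum_{j'}M_{jj'}\big(\bar z_{j'}y_{j'}+z_{j'}\bar y_{j'}\big)\Big].
$$

Let $y^{(k)}$ be the plane wave $k$ after the first kick, expressed in the basis $\chi_j(\theta_0)$, and let $B_{jj'}=z_jM_{jj'}z_{j'}$. Taking the antilinear part and projecting, we obtain $N_k\to\mathcal C_k\tau^2$ with

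$$
\mathcal C_k=\big\|Q(0)B\,\bar y^{(k)}\big\|^2 .
$$

The $y^{(k)}$ with $k\ne0$ form an orthonormal basis of the complement of $z$. The matrix $Q(0)B\bar Q(0)$ has entries $z_j\tilde M_{jj'}z_{j'}$, which proves Eq. (7). Fatou's lemma gives the bound on $\delta N$. Positivity follows from

$$\tilde M_{jj}+\tilde M_{j'j'}-2\tilde M_{jj'}=G_{jj}+G_{j'j'}-4G_{jj'}\qquad(j\ne j').$$

This completes the proof. ∎

## Appendix C: Proof of Theorem 3

### 1. An invariant of the motion between kicks

Let $\mu=g/\hbar^2$ and consider the Zakharov-Shabat system

$$
\partial_x\mathbf w=\begin{pmatrix}0&\sqrt\mu\,\phi\\ \sqrt\mu\,\bar\phi&i\zeta\end{pmatrix}\mathbf w .
$$

The trace $\Delta(\zeta)$ of its transfer matrix around the ring is conserved by the unkicked GPE, for every complex $\zeta$ [19].

Expand $\Delta$ in the off-diagonal entries. Each term is a closed path that occupies the second component on $j$ disjoint arcs $[x_i,x_i+s_i]$. Sorting paths by their total length $s=\sum_is_i$ gives

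$$
\Delta(\zeta)=1+e^{2\pi i\zeta}+\mu\int_0^{2\pi}e^{i\zeta s}\,\Gamma(s)\,ds,\qquad\Gamma(s)=\int dm_s .
$$

On configurations of $j$ disjoint arcs, the complex measure $m_s$ is

$$
dm_s=\frac{\mu^{j-1}}{j!}\prod_{i=1}^j\bar\phi(x_i)\phi(x_i+s_i)\;dx_1\cdots dx_j\,ds_1\cdots ds_{j-1}.
$$

By uniqueness of the Fourier transform, $\Gamma(s)$ is conserved between kicks. For $g=0$ it is the usual correlation function, which is conserved by free motion.

Since $\int|\phi(x)\phi(x+s_i)|\,dx\le1$, the $j$-arc part of $m_s$ has total variation at most $(\mu s)^{j-1}/[j!\,(j-1)!]$. For $0<s\le1$, therefore, $|\Gamma|\le C$, and all the parts with $j\ge2$ together have total variation $O(s)$. These bounds are uniform over normalized wave functions.

### 2. Effect of a kick

Put $\kappa_n=KF(n)/\hbar$. Kick $n$ multiplies $dm_s$ by $e^{i\varsigma_n\vartheta}$, where $\vartheta$ is $\kappa_n$ times the integral of $\sin x$ over the arcs. In particular $|\vartheta|\le Cs$. Let $\Gamma_{n-1}$ and $\Gamma_n$ be the values before and after this kick. Averaging over $\varsigma_n$ alone,

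$$
|\Gamma_{n-1}|^2-\mathbb E_{\varsigma_n}|\Gamma_n|^2=\iint\big[1-\cos(\vartheta-\vartheta')\big]\,dm_s\,d\bar m_s' .
$$

Configurations with several arcs contribute $O(s^3)$. For two single arcs $[x,x+s]$ and $[x'-s,x']$, the bracket equals

$$
\tfrac12\kappa_n^2s^2(\sin x-\sin x')\big[\sin(x+s)-\sin(x'-s)\big]+O(s^3).
$$

Define $\Xi(x,x')=(\sin x-\sin x')\phi(x)\phi(x')$, with normalized Fourier coefficients $\Xi_{ll'}$. Since $\Xi$ is antisymmetric,

$$
D(s):=\iint\bar\Xi(x,x')\,\Xi(x+s,x'-s)\,dx\,dx'=\sum_{l,l'}|\Xi_{ll'}|^2\cos[(l-l')s],
$$

and $|D|\le4$. The loss in $|\Gamma|^2$ is thus $\tfrac12\kappa_n^2s^2D(s)+O(s^3)$.

The kick itself changes $D$ by only $O(s)$, so we may use its value $D_n$ just after the kick. Summing over $n$ and using $|\Gamma|\le C$, we find

$$
\sum_{n<t}\kappa_n^2\,\mathbb E D_n(s)\le C\min(t,s^{-2})+Cts .
$$

Multiply by $1-s/s_0$ and integrate over $0<s<s_0\le1$. For $L=l-l'$ the kernel is

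$$
\int_0^{s_0}\Big(1-\frac s{s_0}\Big)\cos(Ls)\,ds=\frac{s_0}2\Big[\frac{\sin(Ls_0/2)}{Ls_0/2}\Big]^2 .
$$

It is nonnegative, and it exceeds $s_0/3$ for $|L|\le2/s_0$. Let $\mathcal G_n$ be the sum of $|\Xi_{ll'}|^2$ over this range at time $n$. As $\kappa_n^2$ is bounded below,

$$s_0\sum_{n<t}\mathbb E\,\mathcal G_n\le C(\sqrt t+ts_0^2).$$

Choosing $s_0=t^{-1/4}$ gives

$$
\frac1t\sum_{n<t}\mathbb E\,\mathcal G_n\le Ct^{-1/4}.\tag{C1}
$$

### 3. From small $\mathcal G$ to a flat distribution

Set $\Psi(l,l')=i^{l+l'}a_la_{l'}$. Then

$$
2|\Xi_{ll'}|=\big|\Psi(l+1,l')+\Psi(l-1,l')-\Psi(l,l'+1)-\Psi(l,l'-1)\big| .
$$

The right side is a discrete wave operator, which we integrate along its characteristics. Choose $l_0$ with $|a_{l_0}|^2=\eta$, and put $\Phi(j,k)=\Psi(l_0+j+k,\,l_0+j-k)$. At $(l,l')=(l_0+j+k+1,\,l_0+j-k)$ the identity becomes

$$
2|\Xi_{ll'}|=\big|\Phi(j+1,k+1)+\Phi(j,k)-\Phi(j+1,k)-\Phi(j,k+1)\big| .
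$$

Let $m\le1/s_0$ be a positive integer and take $1\le j_0,k_0\le m$. Sum these mixed differences over $0\le j<j_0$ and $0\le k<k_0$. The sum telescopes to the four corners. It involves at most $m^2$ distinct pairs $(l,l')$, all with $|l-l'|<2m$. By the Cauchy-Schwarz inequality,

$$
\eta=|\Phi(0,0)|\le|\Phi(j_0,0)|+|\Phi(0,k_0)|+|\Phi(j_0,k_0)|+2m\sqrt{\mathcal G}.
$$

Now average over $j_0$ and $k_0$. Since $\sum_l|a_l|^2=1$, each of the three corner terms has average at most $1/m$. Hence

$$\eta_n\le\frac3m+2m\sqrt{\mathcal G_n}.$$

Taking $m=\lfloor t^{1/16}\rfloor$ and using Eq. (C1) with Jensen's inequality proves Eq. (8).

Markov's inequality and the Borel-Cantelli lemma along $t=2^j$ then give $\sum_{n<t}\eta_n=O(t^{15/16}\ln^2t)$ almost surely. Theorem 1 holds for each sequence of signs, and

$$\sum_{n<t}\eta_n^\sigma\le t^{1-\sigma}\Big(\sum_{n<t}\eta_n\Big)^\sigma.$$

Choosing $\sigma$ close to $1$ completes the proof. ∎

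## References

[1] S. Fishman, D. R. Grempel, and R. E. Prange, Phys. Rev. Lett. **49**, 509 (1982).

[2] G. Casati, I. Guarneri, and D. L. Shepelyansky, Phys. Rev. Lett. **62**, 345 (1989).

[3] J. Chabé *et al.*, Phys. Rev. Lett. **101**, 255702 (2008).

[4] D. L. Shepelyansky, Phys. Rev. Lett. **70**, 1787 (1993).

[5] N. Cherroret, B. Vermersch, J. C. Garreau, and D. Delande, Phys. Rev. Lett. **112**, 170603 (2014).

[6] S. Lellouch, A. Rançon, S. De Bièvre, D. Delande, and J. C. Garreau, arXiv:2001.06406.

[7] A. Cao *et al.*, arXiv:2106.09698; J. H. See Toh *et al.*, arXiv:2106.13773.

[8] J. H. See Toh *et al.*, arXiv:2305.14817; C. Cantillano *et al.*, arXiv:2605.22449.

[9] Y. Castin and R. Dum, Phys. Rev. Lett. **79**, 3553 (1997); Phys. Rev. A **57**, 3008 (1998).

[10] C. Zhang, J. Liu, M. G. Raizen, and Q. Niu, Phys. Rev. Lett. **92**, 054101 (2004).

[11] B. Vermersch, D. Delande, and J. C. Garreau, arXiv:1911.09027.

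[12] Ch. Skokos, I. Gkolias, and S. Flach, Phys. Rev. Lett. **111**, 064101 (2013).

[13] A. Russomanno, M. Fava, and R. Fazio, arXiv:2102.07872.

[14] P. T. Nam, S. Rademacher, and A. Soffer, arXiv:2511.12748. Their bound has the same structure as Eq. (4), a Hilbert-Schmidt source times the exponential of an operator norm, with both controlled by the spatial density.

[15] J. Bourgain, Geom. Funct. Anal. **3**, 107 (1993).

[16] A. Grünrock and S. Herr, arXiv:0704.2996.

[17] M. Lewenstein and L. You, Phys. Rev. Lett. **77**, 3489 (1996).

[18] E. Ott, T. M. Antonsen, and J. D. Hanson, Phys. Rev. Lett. **53**, 2187 (1984).

[19] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973); B. Grébert and T. Kappeler, *The Defocusing NLS Equation and Its Normal Form* (EMS, Zürich, 2014).

[20] R. Killip, M. Vişan, and X. Zhang, Geom. Funct. Anal. **28**, 1062 (2018); H. Koch and D. Tataru, arXiv:1607.02534.

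[21] J. Ginibre, Y. Tsutsumi, and G. Velo, J. Funct. Anal. **151**, 384 (1997).
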